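\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pop}{\mathrm{pop}}
\newcommand{\Camb}{\mathrm{Camb}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tors}{\mathsf{tors}}
\DeclareMathOperator{\mods}{\mathsf{mod}}
\newcommand{\tor}{\mathsf{T}}
\newcommand{\WL}{\mathsf{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
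\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\wo}{w_\circ}
\newcommand{\Ho}{H_\circ}
\newcommand{\dn}{{\downarrow}}
\newcommand{\lperp}[1]{{}^{\perp}#1}

\title[Pop-Stack Images and Longest Orbits]{Pop-Stack Images for Hereditary Algebras and Longest Orbits in Cambrian Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barnard, Defant, and Hanson gave a criterion for a torsion class of a representation-finite hereditary algebra to lie in the image of the pop-stack operator. We determine exactly how far their criterion extends. Over every hereditary algebra it is necessary, and it is sufficient for all torsion classes generated by semibricks. For a connected algebra, it describes the whole image if and only if the algebra is representation-finite, tame, or wild with two simple modules.

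The same authors showed that the largest pop-stack orbits in a Cambrian lattice have size equal to the Coxeter number. We characterize the elements with such orbits, uniformly for all finite irreducible Coxeter groups and all Coxeter elements. For bipartite Coxeter elements we list them in every type, which proves a conjecture of Barnard, Defant, and Hanson. In type A we count them for every Coxeter element.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Pop-stack}
The \emph{pop-stack operator} of a complete lattice $L$ is given by
\[\pop(x)=\bigwedge\bigl(\{x\}\cup\{y\in L\mid y\lessdot x\}\bigr).\]
Much of the work on this operator concerns its image and the sizes of its forward orbits $\OO(x)=\{x,\pop(x),\pop^2(x),\ldots\}$. Ungar \cite{Ungar} found the maximum orbit size for the weak order on a symmetric group, and Defant \cite{DefantCoxeter} did so for all finite Coxeter groups. For Tamari lattices, Defant \cite{DefantMeeting} counted the longest orbits and Hong \cite{Hong} described the image.

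Barnard, Defant, and Hanson \cite{BDH} treated both problems for all Cambrian lattices. Their description of the image rests on a theorem about representation-finite hereditary algebras. We remove the finiteness hypothesis from that theorem to the extent that this is possible, and we determine the cases of equality in their bound on orbit sizes in Cambrian lattices.

\subsection{Lattices of torsion classes}
Let $\Lambda$ be a finite-dimensional hereditary algebra over an algebraically closed field, and let $\tors\Lambda$ be the lattice of torsion classes in $\mods\Lambda$. Write $\D(\T)$ for the set of bricks labeling the lower covers of $\T$. Consider the following conditions.
\begin{enumerate}
\item[(E)] $\Ext^1(X,X')=0$ for all $X,X'\in\D(\T)$, including $X=X'$.
\item[(P)] $\T$ contains no nonzero projective module.
\end{enumerate}
When $\Lambda$ is representation-finite, these conditions characterize the image of $\pop$ \cite[Theorem~5.10]{BDH}. That proof uses mutation of 2-term simple-minded collections. Asai \cite{AsaiMutations} has observed that the link between $\pop$ and mutation persists for functorially finite torsion classes over any algebra. Our first theorem concerns all torsion classes, including those with no associated simple-minded collection.

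\begin{theorem}\label{thm:image}
Let $\Lambda$ be a connected hereditary algebra.
\begin{enumerate}[(1)]
\item Every torsion class in $\pop(\tors\Lambda)$ satisfies \textup{(E)} and \textup{(P)}.
\item A torsion class that is generated by a semibrick and satisfies \textup{(E)} and \textup{(P)} lies in $\pop(\tors\Lambda)$. This applies in particular to functorially finite torsion classes.
\item Conditions \textup{(E)} and \textup{(P)} characterize $\pop(\tors\Lambda)$ among all torsion classes if and only if $\Lambda$ is representation-finite, tame, or wild with two simple modules.
\end{enumerate}
\end{theorem}

We construct preimages from almost split sequences. This also gives a short proof of the representation-finite case.

\subsection{Cambrian lattices}
Let $(W,S)$ be a finite irreducible Coxeter system of rank $n\geq2$, with Coxeter number $h$ and long element $\wo$. Put $\psi(s)=\wo s\wo$. For a Coxeter element $c$, let $\Camb_c$ be the lattice of $c$-sortable elements. By \cite[Theorem~9.17]{BDH}, its largest orbits have size $h$. The problem of understanding
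\[\Upsilon_c=\{w\in\Camb_c\mid |\OO(w)|=h\}\]
is raised in \cite[Section~10.2]{BDH}. The Tamari case had been settled in \cite{DefantMeeting}.

Write $s\sim t$ for adjacency and $\dist$ for distance in the Coxeter graph, which is a tree. There is a unique function $\rk\colon S\to\mathbb Z$ with minimum $1$ such that $\rk(t)=\rk(s)+1$ whenever $s\sim t$ and $s$ precedes $t$ in $c$. Let $J=\rk^{-1}(1)$. For $k\in S$, let $z_k$ be the product of the subword of $c^\infty=ccc\cdots$ that uses the $m$-th copy of $s$ exactly when
\[\rk(s)+2(m-1)+\dist(s,k)\leq h-2.\]

\begin{theorem}\label{thm:longest}
Fix any $j\in J$. For $w\in\Camb_c$, the following are equivalent.
\begin{enumerate}[(1)]
\item $|\OO(w)|=h$.
\item $\pop^{h-2}(w)=\prod_{s\in J}s$.
\item For some neighbor $k$ of $\psi(j)$, every left inversion of $z_k$ is a left inversion of $w$, and none is a cover reflection of $w$.
\end{enumerate}
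In particular, the image of $\pop^{h-2}$ is $\{e,\prod_{s\in J}s\}$.
\end{theorem}

Condition (3) compares $w$ with at most three explicit elements. When $c$ is \emph{bipartite}, meaning that $\rk(S)=\{1,2\}$, we can list its solutions.

\begin{theorem}\label{thm:bipartite}
If $c$ is bipartite, then $\Upsilon_c$ consists of the elements $\bigl(\prod_{s\in A}s\bigr)\wo$, where $A$ is a nonempty subset of $S\setminus J$ such that every connected component of $S\setminus A$ has type $A_1$ or $A_2$.
\end{theorem}

This contains \cite[Conjecture~10.2]{BDH}; see Example~\ref{ex:conjecture}. Finally, Theorem~\ref{thm:count} gives $|\Upsilon_c|$ for every Coxeter element of type A.

\subsection{Organization}
Section~\ref{sec:labels} collects facts about brick labels, and Section~\ref{sec:image} proves Theorem~\ref{thm:image}. The later sections are independent of these two. Section~\ref{sec:heaps} studies heaps of sorting words, Section~\ref{sec:orbits} proves Theorems~\ref{thm:longest} and~\ref{thm:bipartite}, and Section~\ref{sec:A} treats type A. Section~\ref{sec:future} records what we leave open.

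\section{Torsion Classes and Brick Labels}\label{sec:labels}

For a class $\C$ of modules, let $\tor(\C)$ be the smallest torsion class containing $\C$. It consists of the modules filtered by quotients of members of $\C$. We write $\C^\perp$ and $\lperp{\C}$ for the $\Hom$-perpendicular categories, and we put
\[\C^{\perp_1}=\{M\mid\Ext^1(\C,M)=0\},\qquad \C^{\perp_{0,1}}=\C^\perp\cap\C^{\perp_1}.\]
Since $\Lambda$ is hereditary, $\C^{\perp_1}$ is a torsion class and $\C^{\perp_{0,1}}$ is \emph{wide}, that is, closed under kernels, cokernels, and extensions. A \emph{semibrick} is a possibly infinite set of pairwise $\Hom$-orthogonal bricks.

For $\T\in\tors\Lambda$, let $t_\T M$ be the torsion submodule of $M$, and put
\[\WL(\T)=\{M\in\T\mid \ker f\in\T\text{ for all }N\in\T\text{ and }f\colon N\to M\}.\]
The following facts require no finiteness assumption. They can be found in the work of Asai and Pfeifer \cite[Sections~3, 4, and~6]{AP}, which builds on \cite{BCZ,DIRRT,MS}.
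\begin{enumerate}[(T1)]
\item The category $\WL(\T)$ is wide, and its simple objects are the members of $\D(\T)$. Thus a nonzero $X\in\T$ lies in $\D(\T)$ exactly when every nonzero map from a module in $\T$ to $X$ is surjective with kernel in $\T$. In that case $\T$ is generated by $X$ and $\T\cap\lperp{X}$.
\item If $\W$ is wide, then $\WL(\tor(\W))=\W$.
\item We have $\pop(\T)=\T\cap\lperp{\WL(\T)}$ and $\pop(\T)^\perp\cap\T=\WL(\T)$.
\item Each $Y\in\D(\T)$ labels an upper cover of $\pop(\T)$. Hence every nonzero map from $Y$ to a module in $\pop(\T)^\perp$ is injective with cokernel in $\pop(\T)^\perp$.
\end{enumerate}

The next two lemmas are standard arguments in the subject (compare \cite{AsaiSemibricks,DIRRT}).

\begin{lemma}\label{lem:label}
If $X$ is a brick, $\C\subseteq\lperp{X}$, and $\T=\tor(\{X\}\cup\C)$, then $X\in\D(\T)$.
\end{lemma}

\begin{proof}
Proper quotients of $X$ lie in $\lperp{X}$, so each $N\in\T$ is filtered by copies of $X$ and modules in $\T\cap\lperp{X}$. We check (T1) for a nonzero map $f\colon N\to X$ by induction on the length of the filtration. Let $N'$ be its first term. If $f(N')=0$, apply induction to $N/N'$. Otherwise $f|_{N'}$ is an isomorphism and $\ker f\cong N/N'\in\T$.
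\end{proof}

\begin{lemma}\label{lem:nilpotent}
If $\varphi$ is a nilpotent endomorphism of $M$, then $\tor(M)=\tor(M/\varphi M)$. Consequently, $\tor(M)$ is generated by a semibrick, which can be chosen in any wide subcategory containing $M$.
\end{lemma}

\begin{proof}
Each $\varphi^iM/\varphi^{i+1}M$ is a quotient of $M/\varphi M$. Repeating this reduction leads to a module with no nonzero nilpotent endomorphism, whose indecomposable summands form a semibrick.
\end{proof}

A functorially finite torsion class is generated by one module, and therefore by a semibrick.

\begin{lemma}\label{lem:projective}
If $\T$ contains an indecomposable projective $P$, then some member of $\D(\T)$ is a quotient of $P$.
\end{lemma}

\begin{proof}
Let $\C=\T\cap P^\perp$. The quotient of any module by the trace of $P$ lies in $P^\perp$, so $\T=\tor(\{P\}\cup\C)$. Choose a quotient $X$ of $P$ of least length with $\T=\tor(\{X\}\cup\C)$. Since $P^\perp$ is a torsion class not containing $P$, the module $X$ is nonzero, and hence indecomposable. We have $\Hom(\C,X)=0$, for otherwise we could replace $X$ by the cokernel of a nonzero map from $\C$. By Lemma~\ref{lem:nilpotent}, $X$ is a brick. Now apply Lemma~\ref{lem:label}.
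\end{proof}

\section{The Image of Pop-Stack for a Hereditary Algebra}\label{sec:image}

\subsection{Necessity}

\begin{lemma}\label{lem:necessity}
Let $\T=\pop(\T')$, $\W=\WL(\T')$, and $X\in\D(\T)$. Then $\W\subseteq X^{\perp_{0,1}}$, and $X$ is a quotient of a module in $\W$.
\end{lemma}

\begin{proof}
Write $t=t_\T$. By (T3), we have $\W\subseteq\T^\perp$, and $M/tM\in\W$ for all $M\in\T'$.

Consider an exact sequence $0\to Y\to M\to X\to0$ with $Y\in\W$. The kernel of $tM\to X$ lies in $\T$ by (T1) and is a submodule of $Y$, so it is zero. If $tM=0$, then $M\in\W$ and $X\in\W\cap\T=0$, which is false. So $tM\to X$ is an isomorphism by (T1), and the sequence splits.

Let $X_0$ be the sum of the images of all maps from $\W$ to $X$. It suffices to show that $X/X_0\in\WL(\T')$, since then $X/X_0\in\W\cap\T=0$. Let $f\colon N\to X/X_0$ be nonzero, with $N\in\T'$. Its pullback $g\colon M\to X$ has $\ker g\cong\ker f$. Also, $M\in\T'$ because it is an extension of $N$ by $X_0$. If $g(tM)=0$, then $g$ factors through $M/tM\in\W$, so its image lies in $X_0$ and $f=0$. Hence $g|_{tM}$ is surjective with kernel in $\T$. The exact sequence
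\[0\to\ker(g|_{tM})\to\ker g\to M/tM\to0\]
shows that $\ker f\in\T'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}(1)]
Keep the notation of Lemma~\ref{lem:necessity}. For $X,X'\in\D(\T)$, the right exact functor $\Ext^1(X,-)$ vanishes on $\W$, and hence on $X'$. This is (E). An indecomposable projective in $\T'$ has a nonzero map to $\W$ by Lemma~\ref{lem:projective}, so it is not in $\T$. This is (P).
\end{proof}

\subsection{Sufficiency}
For a nonprojective indecomposable $X$, let $0\to\tau X\to E_X\to X\to0$ be the almost split sequence. With $D$ denoting vector space duality, the Auslander--Reiten formulas read
\begin{equation}\label{eq:AR}
\Hom(M,\tau X)\cong D\Ext^1(X,M),\qquad\Ext^1(M,\tau X)\cong D\Hom(X,M).
\end{equation}
For a single module $X$, the next lemma is familiar from the study of perpendicular categories \cite{CK,Strauss}.

\begin{lemma}\label{lem:AR}
If $\X$ is a semibrick of nonprojective modules with $\Ext^1(\X,\X)=0$, then $E_X\in\X^{\perp_{0,1}}$ for every $X\in\X$.
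\end{lemma}

\begin{proof}
For $X'\in\X\setminus\{X\}$, both $X$ and $\tau X$ lie in $(X')^{\perp_{0,1}}$ by \eqref{eq:AR}, so $E_X$ does too. Moreover, $\Hom(X,\tau X)=0=\Ext^1(X,X)$. The connecting map $\End(X)\to\Ext^1(X,\tau X)$ is injective because $X$ is a brick, and it is then bijective by \eqref{eq:AR}. Thus $E_X\in X^{\perp_{0,1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}(2)]
Let $\T=\tor(\X)$ for a semibrick $\X$, and put $\W=\X^{\perp_{0,1}}$. Lemma~\ref{lem:label} gives $\X\subseteq\D(\T)$, so Lemma~\ref{lem:AR} applies and gives $\X\subseteq\tor(\W)$. By (T2) and (T3),
\[\T\subseteq\tor(\W)\cap\lperp{\W}=\pop(\tor(\W)).\]
Conversely, let $M\in\tor(\W)\cap\lperp{\W}$. Since $\tor(\W)\subseteq\X^{\perp_1}$, the quotient $M/t_\T M$ lies in $\W$. It is therefore zero, and $M\in\T$.
\end{proof}

We next use the standard structure theory of tame hereditary algebras \cite{RingelTame}.

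\begin{proposition}\label{prop:tame}
Let $\Lambda$ be connected and representation-finite, tame, or wild with two simple modules. Every torsion class $\T$ satisfying \textup{(E)} and \textup{(P)} is in the image of $\pop$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nilpotent} and Theorem~\ref{thm:image}(2), we may assume that $\T$ is not generated by a single module. In particular, $\Lambda$ is representation-infinite.

Deleting any vertex of $\Lambda$ leaves a representation-finite algebra. Since $\Hom(\tau^{-m}P,M)\cong\Hom(P,\tau^mM)$, it follows that $X^\perp$ has finitely many indecomposables whenever $X\neq0$ is preprojective. Dually, so does $\lperp{Y}$ whenever $Y\neq0$ is preinjective. If $\T$ contained a nonzero preprojective module, then $\T^\perp$ would be functorially finite, and so would $\T$ \cite{Smalo}. If $\T$ omitted a preinjective module, then $\T^\perp$ would contain a nonzero preinjective quotient of it, and $\T$ would have finitely many indecomposables. Both conclusions contradict our assumption. So $\T$ contains the class $\I$ of preinjective modules and no nonzero preprojective module.

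Suppose $\Lambda$ has two simple modules. Then every regular brick has self-extensions, so any $X\in\D(\T)$ is preinjective by (E). By (T1), $\T$ is generated by $X$ and the finitely many indecomposables in $\T\cap\lperp{X}$, contrary to assumption. Hence $\D(\T)=\emptyset$ and $\T=\pop(\T)$.

Suppose $\Lambda$ is tame. The additive closure of a tube is wide and contains finitely many bricks. By Lemma~\ref{lem:nilpotent}, the modules of $\T$ in a given tube generate the same torsion class as the sum of the bricks among them, and hence the same torsion class as a semibrick in that tube. Let $\X$ be the union of these semibricks over all tubes. Then $\X$ is a semibrick and $\T=\tor(\X\cup\I)$. Lemma~\ref{lem:label} gives $\X\subseteq\D(\T)$, so $\Ext^1(\X,\X)=0$.

Let $\W$ be the wide subcategory of regular modules in $\X^{\perp_{0,1}}$. It contains $E_X$ for each $X\in\X$. It also contains the homogeneous tubes, because $\X$ avoids them. A nonzero homogeneous module has a nonzero map to every nonzero preinjective module, so $\I\subseteq\tor(\W)$. Therefore $\T\subseteq\tor(\W)\cap\lperp{\W}$. If $M$ lies in this intersection, then $M/t_\T M$ lies in $\X^{\perp_{0,1}}$ and has no preprojective or preinjective summand. It is thus in $\W$, and so is zero. We conclude that $\T=\pop(\tor(\W))$.
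\end{proof}

\subsection{Wild algebras}
We need the following facts about a connected wild hereditary algebra with $n$ simple modules; see the survey \cite{Kerner}.
\begin{enumerate}[(W1)]
\item The regular components have shape $\mathbb ZA_\infty$, and almost all indecomposable preprojective or preinjective modules are sincere. If $Y\neq0$ is regular, then $\Hom(\tau^{-m}Y,Y)\neq0$ for $m\gg0$ \cite{Baer}.
\item If $n\geq3$, there is a quasi-simple regular brick $X$ with $\Ext^1(X,X)=0$ \cite{RingelRegular}. For such an $X$, the category $X^{\perp_{0,1}}$ is equivalent to $\mods\Gamma$ for a connected wild hereditary algebra $\Gamma$ with $n-1$ simple modules \cite{Strauss}.
\end{enumerate}

\begin{lemma}\label{lem:nocovers}
Let $\Gamma$ be connected, wild, and hereditary. Let $\I$ be its class of preinjective modules and $\F=\I^\perp$.
\begin{enumerate}[(1)]
\item There is no indecomposable $Y\in\F$ such that every nonzero map from $Y$ to a module in $\F$ is injective with cokernel in $\F$.
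\item There is no indecomposable $Y\in\I$ such that every nonzero map from a module in $\I$ to $Y$ is surjective with kernel in $\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero map between two modules with the property in (1) is an isomorphism. Indeed, it is injective, and the projection onto its cokernel is a noninjective map to $\F$.

If $Y$ has this property, then so does $\tau^{-1}Y$. To see this, let $g\colon\tau^{-1}Y\to N$ be nonzero with $N\in\F$. We may discard the projective summands of $N$, as they receive no map from $\tau^{-1}Y$. Then $g=\tau^{-1}f$ for a nonzero $f\colon Y\to\tau N$. The map $f$ is injective with cokernel $Q\in\F$. Since $\Hom(D\Gamma,Q)=0$, applying $\tau^{-1}=\Ext^1(D\Gamma,-)$ shows that $g$ is injective with cokernel $\tau^{-1}Q\in\F$.

The modules $\tau^{-m}Y$ for $m\geq0$ are pairwise nonisomorphic, so there are no nonzero maps between distinct ones. But for large $m$, (W1) gives $\Hom(Y,\tau^{-m}Y)\neq0$ if $Y$ is preprojective and $\Hom(\tau^{-m}Y,Y)\neq0$ if $Y$ is regular. This proves (1). For (2), the dual argument gives $\Hom(\tau^mY,Y)=0$ for all $m>0$, which contradicts the sincerity statement in (W1).
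\end{proof}

The following proposition completes the proof of Theorem~\ref{thm:image}.

\begin{proposition}\label{prop:wild}
Let $\Lambda$ be connected and wild with at least three simple modules. Choose $X$ as in \textup{(W2)}, and let $\I$ be the class of preinjective objects of $\C=X^{\perp_{0,1}}\simeq\mods\Gamma$. Then $\T=\tor(\{X\}\cup\I)$ satisfies \textup{(E)} and \textup{(P)} but is not in the image of $\pop$.
\end{proposition}

\begin{proof}
The module $E=E_X$ is indecomposable because $X$ is quasi-simple, and it lies in $\C$ by Lemma~\ref{lem:AR}. By \eqref{eq:AR}, the map $E\to X$ induces isomorphisms
\begin{equation}\label{eq:EX}
\Hom(M,E)\cong\Hom(M,X),\qquad\Ext^1(M,E)\cong\Ext^1(M,X)\qquad(M\in\C).
\end{equation}

We first check that $E\notin\I$ (compare \cite{CK}). Otherwise $E$ is a summand of some $\Sigma=\tau_\Gamma^m(D\Gamma)$. By \eqref{eq:EX}, $T=\Sigma\oplus X$ is a tilting $\Lambda$-module. The algebra $\End(T)$ is hereditary: $\End(\Sigma)$ is hereditary, $\Hom(X,\Sigma)=0$, and the remaining projective $\Hom(T,X)$ has projective radical $\Hom(T,E)$. The derived equivalence defined by $T$ sends $X$ to a projective module over this algebra. In the derived category, the Auslander--Reiten component of such a module has finitely many $\tau$-orbits \cite{Happel}. The component of $X$ is $\mathbb ZA_\infty$, a contradiction.

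Thus $\Hom(\I,X)=0$ by \eqref{eq:EX}, and $X\in\D(\T)$ by Lemma~\ref{lem:label}. Put $\F=\C\cap\I^\perp$. We have $\T\subseteq X^{\perp_1}$ and $\T^\perp\cap\C=\F$, and hence $\T\cap\C=\I$. Any other member of $\D(\T)$ would lie in $X^\perp\cap\T=\I$, where (T1) contradicts Lemma~\ref{lem:nocovers}(2). So $\D(\T)=\{X\}$, and (E) holds.

If $\T$ contained an indecomposable projective $P$, then Lemma~\ref{lem:projective} and (T1) would give a surjection $P\to X$ with kernel in $\T\subseteq X^{\perp_1}$. It would split, although $X$ is regular. So (P) holds.

Finally, suppose $\T=\pop(\T')$. By Lemma~\ref{lem:necessity}, $\WL(\T')$ is a nonzero subcategory of $\T^\perp\cap\C=\F$. By (T4), any of its simple objects contradicts Lemma~\ref{lem:nocovers}(1).
\end{proof}

\section{Sortable Elements and Heaps}\label{sec:heaps}

\subsection{Roots and sorting words}
Normalize the simple roots so that $t\alpha_s=\alpha_s+a_{st}\alpha_t$ for $s\neq t$, where $a_{st}=2\cos(\pi/m(s,t))$. The support $\supp\beta\subseteq S$ of a root records its nonzero coordinates. Let $\inv(w)=\{\beta\in\Phi^+\mid w^{-1}\beta<0\}$, so that the weak order is containment of inversion sets. The \emph{cover roots} of $w$ are the roots $-w\alpha_s$ for $s$ in the right descent set $\Des(w)$. They correspond to the cover reflections.

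The \emph{$c$-sorting word} of $w$ is found by scanning $c^\infty$: if $p$ is the product of the letters taken so far, the next letter $s$ is taken exactly when $p\alpha_s\in\inv(w)$. The element $w$ is \emph{$c$-sortable} if a letter, once skipped, is never taken again \cite{ReadingClusters}. From now on $\pop$ is the operator on $\Camb_c$. We use three known facts.
\begin{enumerate}[(C1)]
\item If $v\in\pop(\Camb_c)$, then the descents of $v$ commute and $\inv(v)\cap\inv(c^{-1})=\emptyset$ \cite[Theorem~7.8]{BDH}.
\item If the descents of $v\in\Camb_c$ commute, then $vs\in\Camb_c$ for every $s\in\Des(v)$, and $\pop(v)=v\prod_{s\in\Des(v)}s$ \cite[Theorem~7.6]{BDH}.
\item The element $\pop(w)$ is the largest sortable element below $w\wo(\Des(w))$, which is the meet of $w$ and its lower covers in the weak order \cite[Theorem~3.2]{DefantMeeting}. So for $z\in\Camb_c$, we have $z\leq\pop(w)$ if and only if $\inv(z)\subseteq\inv(w)$ and $\inv(z)$ contains no cover root of $w$.
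\end{enumerate}

\subsection{Diagrams}
We work in the ranked heap of $c^\infty$, as in \cite[Section~9]{BDH} and \cite{Cataland}. Identify the $m$-th copy of $s$ with the \emph{cell} $(s,\rk(s)+2m-2)$, and let $\PP$ be the set of cells. The cell $(s,i)$ lies in \emph{column} $s$ and has \emph{level} $i$. Order $\PP$ by the relations $(s,i)<(t,i+1)$ for $s\sim t$. Then
\[(s,i)\leq(t,l)\iff l-i\geq\dist(s,t).\]
Put $\dn x=\{y\in\PP\mid y\leq x\}$.

A \emph{diagram} is a finite set $H\subseteq\PP$ that meets each column in an initial segment. Reading $H$ by increasing level gives a word that agrees, up to commutations, with the corresponding subword of $c^\infty$. Let $\zeta(H)$ be its product, and call $H$ \emph{reduced} if the word is reduced. The sorting word of $w\in\Camb_c$ defines a reduced diagram $H(w)$. Conversely, a reduced diagram spells the sorting word of its product, because a skipped letter is absent from the rest of the word. So $w\mapsto H(w)$ is a bijection from $\Camb_c$ to the reduced diagrams.

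Let $H^{<i}$ be the set of cells of $H$ of level less than $i$. For $(s,i)\in H$, put $\beta_H(s,i)=\zeta(H^{<i})\alpha_s$. Likewise put $\gamma(s,i)=\zeta(\PP^{<i})\alpha_s$. If $(s,i)$ is the top cell of its column in $H$, then repeated use of $pt\alpha_s=p\alpha_s+a_{st}p\alpha_t$ gives
\begin{equation}\label{eq:mesh}
\zeta(H)\alpha_s=-\beta_H(s,i)+\sum_{\substack{(t,l)\in H\\ t\sim s,\ l>i}}a_{st}\,\beta_H(t,l).
\end{equation}
If column $s$ is empty, the same formula holds with first term $\alpha_s$ and no condition on $l$.

Suppose $H$ is reduced. Let $\leq_H$ be generated by the relations $(s,i)<(t,i+1)$, for $s\sim t$, between cells of $H$. Consecutive cells in a column of $H$ are separated by a cell in an adjacent column, so cells in equal or adjacent columns are comparable. Thus $\leq_H$ is the usual heap order, and its linear extensions are the words in one commutation class. In each of them, $x$ contributes the inversion $\beta_H(x)$. An order ideal $I$ of $H$ is again a reduced diagram, and $\beta_I=\beta_H$ on $I$.

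By \cite[Lemma~2.6.5]{Cataland} and the proof of \cite[Lemma~9.11]{BDH}, the diagram of $\wo$ is the order ideal
\[\Ho=\{(s,i)\in\PP\mid i\leq\rk(\psi(s))+h-2\}\]
of $\PP$. So $\gamma$ restricts to a bijection $\Ho\to\Phi^+$. Write $[\beta]$ for the cell of $\Ho$ with root $\beta$, and $\lambda(\beta)$ for its level. The top cells
\[\pi_j=(\psi(j),\rk(j)+h-2)\qquad(j\in S)\]
spell $\wo c\wo$, and the remaining cells spell $c^{-1}\wo$. Hence $\inv(c^{-1})=\{\gamma(\pi_j)\mid j\in S\}$.

If $I$ is an order ideal of $\Ho$ and $w\in\Camb_c$, then
\begin{equation}\label{eq:ideal}
\zeta(I)\leq w\iff I\subseteq H(w).
\end{equation}
Indeed, once the sorting procedure has taken all cells below $x$, it takes $x$ exactly when $\gamma(x)\in\inv(w)$. Note also that $z_k=\zeta(\dn(k,h-2))$ whenever $(k,h-2)$ is a cell. Since $\rk(k)\leq n\leq h-1$, parity shows that this is the case when $k\sim\psi(j)$ for some $j\in J$.

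\begin{lemma}\label{lem:support}
Let $I$ be an order ideal of $\Ho$, and let $x\in I$. If $s\in\supp(\zeta(I)^{-1}\gamma(x))$, then $x\leq y$ for some $y\in I$ in column $s$. Moreover, if $\beta\in\Phi^+$ and $j\in\supp\beta$, then
\[(j,\rk(j))\leq[\beta]\leq\pi_j.\]
\end{lemma}

\begin{proof}
Let $r$ be the column of $x$. Read $I$ with the cells $y\geq x$ last. This gives $\zeta(I)=pru$ with $\gamma(x)=p\alpha_r$, so $\zeta(I)^{-1}\gamma(x)=-u^{-1}\alpha_r$. The first claim follows, and taking $I=\Ho$ gives $[\beta]\leq\pi_j$. Reading $\dn[\beta]$ first gives the other inequality.
\end{proof}

The next lemma allows us to recover part of a diagram from a single root.

\begin{lemma}\label{lem:level}
Let $H$ be a reduced diagram.
\begin{enumerate}[(1)]
\item If $x<_Hy$, then $[\beta_H(x)]<[\beta_H(y)]$.
\item If $x=(s,i)\in H$, then $\lambda(\beta_H(x))\geq i$. If equality holds, then $[\beta_H(x)]=x$ and $\dn x\subseteq H$.
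\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $y$ covers $x$. Their roots then have the form $p\alpha_s$ and $ps\alpha_t$ with $s\sim t$, so they are not orthogonal. Incomparable cells of $\Ho$ have orthogonal roots, so $[\beta_H(x)]$ and $[\beta_H(y)]$ are comparable. By Reading and Speyer \cite[Proposition~3.11]{RS}, the order in which two nonorthogonal inversions occur in the sorting word of a sortable element is given by the sign of a skew-symmetric form depending only on $c$. This order is therefore the same in $H$ and $\Ho$.

For (2), the root $\beta_H(s,\rk(s))$ has $s$ in its support, so its level is at least $\rk(s)$ by Lemma~\ref{lem:support}. There is a chain of $i-\rk(s)$ steps in $H$ from $(s,\rk(s))$ to $x$. The inequality now follows from (1).

Assume equality, and argue by induction on $i$. By (1), equality also holds at each $(t,i-1)\in H$ with $t\sim s$. So $H$ contains the ideals $\dn(t,i-1)$ of these cells, and $\beta_H=\gamma$ on them. If $(s,i-2)$ is a cell, it lies in one of these ideals. Let $M$ be the set of $t\sim s$ with $(t,i-1)\in\PP\setminus H$, and let $u=\zeta(\PP^{<i})$. Comparing \eqref{eq:mesh} for $H^{<i}$ and $\PP^{<i}$ gives
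\[\beta_H(x)=\gamma(x)-\sum_{t\in M}a_{st}\gamma(t,i-1)=u\Bigl(\alpha_s+\sum_{t\in M}a_{st}\alpha_t\Bigr).\]
Every root of level $i$ is the image under $u$ of a simple root. Hence $M=\emptyset$ and $[\beta_H(x)]=x$, and it follows that $\dn x\subseteq H$.
\end{proof}

\begin{lemma}\label{lem:maximal}
If $u$ and $w=us>u$ are both sortable, then $H(w)$ has a maximal cell in column $s$.
\end{lemma}

\begin{proof}
We have $\inv(w)=\inv(u)\sqcup\{u\alpha_s\}$. Consider the first position of $c^\infty$ where the two sorting procedures differ. Let $r$ be its letter and $p$ the common prefix. Then $r$ is taken for $w$ and skipped for $u$, and $p\alpha_r=u\alpha_s$. Write $u=pu'$. As $u$ is sortable, $r$ does not occur in $u'$. The equation $u'\alpha_s=\alpha_r$ therefore forces $r=s$. Each letter of $u'$ adjacent to $s$ contributes a positive multiple of a positive root to $u'\alpha_s-\alpha_s=0$, so there is no such letter. Thus $w=psu'$, and this copy of $s$ is a maximal cell of $H(w)$.
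\end{proof}

\section{Maximum-Size Pop-Stack Orbits}\label{sec:orbits}

\subsection{Arbitrary Coxeter elements}
We begin with a description of every forward orbit.

\begin{proposition}\label{prop:erosion}
If $v\in\pop(\Camb_c)$, then $\Des(v)$ is the set of columns of the maximal cells of $H(v)$, and $H(\pop(v))$ is obtained by deleting those cells. Hence, for $w\in\Camb_c$ and $t\geq1$, the diagram $H(\pop^t(w))$ consists of the least elements of the $t$-element chains of $H(\pop(w))$. For $w\neq e$, the largest size of a chain in $H(\pop(w))$ is $|\OO(w)|-2$.
\end{proposition}

\begin{proof}
A maximal cell always gives a descent. The converse follows from (C1), (C2), and Lemma~\ref{lem:maximal}. The remaining claims follow from (C2) by iteration.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $v\in\pop(\Camb_c)$ and $H=H(v)$. Suppose that the longest chain of $H$ starting at $x_0$ has $m+1$ cells, and let $j\in\supp\beta_H(x_0)$. There is a chain $x_0<_H\cdots<_Hx_m$ with consecutive levels, all of whose roots have $j$ in their support. Furthermore,
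\[\rk(j)+m\leq\lambda(\beta_H(x_m))\leq\rk(j)+h-3.\]
\end{lemma}

\begin{proof}
Let $x_0=(s,i)$, and suppose $m\geq1$. Put $H'=H(\pop^{m-1}(v))$. By Proposition~\ref{prop:erosion}, $x_0$ is not maximal in $H'$, but every cell of $H'$ above it is. So these cells all have level $i+1$, the cell $x_0$ is the top of its column in $H'$, and $\zeta(H')\alpha_s>0$. Comparing coefficients of $\alpha_j$ in \eqref{eq:mesh}, we find a cell $x_1\in H'$ covering $x_0$ with $j\in\supp\beta_H(x_1)$. The longest chain of $H$ starting at $x_1$ has $m$ cells, so induction produces the required chain.

The lower bound follows from Lemmas~\ref{lem:support} and~\ref{lem:level}(1). For the upper bound, Lemma~\ref{lem:support} gives $[\beta_H(x_m)]\leq\pi_j$, and (C1) excludes equality.
\end{proof}

In particular, chains in $H$ have at most $h-2$ cells, which recovers the bound $|\OO(w)|\leq h$.

\begin{proposition}\label{prop:rigid}
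Let $w\in\Upsilon_c$. Then $\pop^{h-2}(w)=\prod_{s\in J}s$. For every $j\in J$, there is a neighbor $k$ of $\psi(j)$ such that $z_k\leq\pop(w)$ and $j\in\supp\gamma(k,h-2)$.
\end{proposition}

\begin{proof}
Let $H=H(\pop(w))$, and let $x_0$ begin a chain of $h-2$ cells. Then $x_0$ is minimal, so $x_0=(j,\rk(j))$ and $\beta_H(x_0)=\alpha_j$ for some $j\in S$. Lemma~\ref{lem:chain}, with $m=h-3$, gives a cell $x$ such that both its level and $\lambda(\beta_H(x))$ equal $\rk(j)+h-3$. By Lemmas~\ref{lem:level}(2) and~\ref{lem:support},
\[\dn x\subseteq H,\qquad j\in\supp\gamma(x),\qquad x\lessdot\pi_j.\]

The Coxeter graph has diameter at most $n-1\leq h-2$. If $\rk(j)\geq2$, then $x$ has level at least $h-1$ and lies above a cell of level $1$. This yields a chain of $h-1$ cells in $H$, which is impossible. So $j\in J$, and $x=(k,h-2)$ with $k\sim\psi(j)$.

For any cell $(k,h-2)$ and any $j'\in J$, the distance from $k$ to $j'$ is at most $h-2$ and is congruent to $h-3$ modulo $2$. Hence
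\begin{equation}\label{eq:above}
\text{every cell of level $h-2$ lies weakly above every cell of level $1$.}
\end{equation}
So the cells that begin chains of size $h-2$ in $H$ are exactly the cells $(j',1)$ with $j'\in J$. This determines $\pop^{h-2}(w)$, and it shows that the first paragraph applies to every $j\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:longest}]
By (C3), condition (3) says that $z_k\leq\pop(w)$ for some $k\sim\psi(j)$. So (1) implies (2) and (3) by Proposition~\ref{prop:rigid}. Condition (2) implies (1) because $\prod_{s\in J}s$ is a nonidentity element that $\pop$ sends to $e$. If $z_k\leq\pop(w)$ for any cell $(k,h-2)$, then $H(\pop(w))$ has a chain of $h-2$ cells by \eqref{eq:ideal} and \eqref{eq:above}. Thus (3) implies (1). The last assertion follows because $\Upsilon_c\neq\emptyset$ \cite[Theorem~9.17]{BDH}.
\end{proof}

\subsection{Bipartite Coxeter elements}
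Assume that $c$ is bipartite, and let $K=S\setminus\psi(J)$. Then $\Ho$ consists of all cells of level at most $h$. Its levels $h-2$ and $h$ occupy the columns in $K$, and level $h-1$ occupies those in $\psi(J)$. Put $z=\zeta(\PP^{<h-1})$. For $s\in K$ and $t\in\psi(J)$, we have
\begin{equation}\label{eq:top}
\gamma(s,h-2)=-z\alpha_s,\qquad\gamma(t,h-1)=z\alpha_t,\qquad\gamma(s,h)=z\Bigl(\alpha_s+\sum_{r\sim s}a_{sr}\alpha_r\Bigr).
\end{equation}

\begin{lemma}\label{lem:high}
Every $w\in\Upsilon_c$ has the form $\wo\prod_{s\in A}s$ with $A\subseteq K$.
\end{lemma}

\begin{proof}
Let $H=H(w)$. It suffices to show that $\dn\pi_j\subseteq H$ for each $j\in J$, since then $w\geq\zeta(\PP^{<h})=\wo\prod_{s\in K}s$. Choose $k$ as in Proposition~\ref{prop:rigid}, and put $x=(k,h-2)$. By \eqref{eq:ideal}, $\dn x\subseteq H$.

If $(k,h)\in H$, then equality holds in Lemma~\ref{lem:level}(2) at this cell, so $\dn\pi_j\subseteq\dn(k,h)\subseteq H$. Otherwise \eqref{eq:mesh} expresses $w\alpha_k+\gamma(x)$ as a nonnegative combination of roots $\beta_H(y)$, where each $y$ has level at least $h-1$. By Lemma~\ref{lem:level}(2), these roots have level $h-1$ or $h$. Suppose one of them has $j$ in its support. Then $[\beta_H(y)]=\pi_j$ by Lemma~\ref{lem:support}, and Lemma~\ref{lem:level}(2) gives $y=\pi_j$ and $\dn\pi_j\subseteq H$.

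In the remaining case, the coefficient of $\alpha_j$ in $w\alpha_k$ is negative, so $\beta=-w\alpha_k$ is a cover root of $w$. By \eqref{eq:top}, the coefficient of $\alpha_k$ in $z^{-1}\beta$ is negative. Thus $\beta\in\inv(z)$, and Lemma~\ref{lem:support} gives $[\beta]\leq x$. So $\beta\in\inv(z_k)$, which contradicts (C3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Let $w=\wo\prod_{s\in A}s$ with $A\subseteq K$. Since $\psi$ is an automorphism of the Coxeter graph, Lemma~\ref{lem:high} reduces us to showing that $w\in\Upsilon_c$ exactly when $A\neq\emptyset$ and all components of $S\setminus A$ have type $A_1$ or $A_2$. By Theorem~\ref{thm:longest}, $w\in\Upsilon_c$ if and only if $z_k\leq\pop(w)$ for some $k\in K$.

We have $\Des(w)=S\setminus A$ and $w\in zW_{S\setminus A}$. So the inversion set of $w\wo(\Des(w))$ is $\inv(w)\setminus z\Phi_{S\setminus A}$. As $z_k\leq z\leq w$, (C3) shows that $z_k\leq\pop(w)$ if and only if
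\begin{equation}\label{eq:test}
-z\rho\notin\inv(z_k)\quad\text{for all }\rho\in\Phi^+_{S\setminus A}.
\end{equation}
If $k\notin A$, this fails for $\rho=\alpha_k$. Assume from now on that $k\in A$.

Suppose all components have type $A_1$ or $A_2$. Each $s\in K\setminus A$ is then a leaf of the Coxeter graph, attached by an unlabeled edge. By \eqref{eq:top}, each $\rho\in\Phi^+_{S\setminus A}$ satisfies either $z\rho>0$, or $-z\rho=\gamma(s,h-2)$ with $s\neq k$. So \eqref{eq:test} holds.

Suppose instead that some component $\Delta$ has another type. Let $t$ be its vertex nearest to $k$. It has a neighbor in $A$, so $t\in\psi(J)$. Consider the root
\[\rho=\alpha_t+\sum_{s\in\Delta,\ s\sim t}a_{st}\alpha_s\in\Phi^+_\Delta.\]
By \eqref{eq:top}, $z\rho$ can have level $h-1$ only if $\Delta$ has type $A_1$, and level $h$ only if $\Delta$ has type $A_2$. All other positive roots are inversions of $z$, so $z\rho<0$. Write $z=z_ky$. We claim that $y\rho>0$. This gives $-z\rho\in\inv(z_k)$, so that \eqref{eq:test} fails.

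We have $y=y_{h-3}\cdots y_1y_0$, where $y_m$ is the product of the commuting reflections $s$ with $\dist(s,k)\in\{m+2,m+4,\ldots\}$. Let $k=t_0,t_1,\ldots,t_d=t$ be the path from $k$ to $t$, so $d$ is odd. For $0\leq m\leq(d-1)/2$, the root $y_{m-1}\cdots y_0\rho$ is positive, and $t_{d-m}$ is the vertex of its connected support nearest to $k$. This follows by induction, since for $m<(d-1)/2$ the factor $y_m$ involves $t_{d-m-1}$ but not $t_{d-m}$. The factors $y_m$ with $m\geq(d-1)/2$ do not involve $t_{(d+1)/2}$. The coefficient of that simple root therefore stays positive, which proves the claim.
\end{proof}

\begin{example}\label{ex:conjecture}
For $n\geq3$, Theorem~\ref{thm:bipartite} gives $|\Upsilon_c|=\prod_{j\in J}(1+\ell_j)$, where $\ell_j$ is the number of leaves joined to $j$ by unlabeled edges.

Take $W=A_n$ with $n\geq3$ and $J=\{s_1,s_3,\ldots\}$. The choice $A=S\setminus J$ gives the element $\mathbf z_c=\zeta(\PP^{<h})$ of \cite{BDH}. For odd $n$ there is no other choice. For even $n$ we may also omit $s_n$ from $A$, which gives $s_n\mathbf z_c=\mathbf z_cs_1$. So $\Upsilon_c$ is $\{\mathbf z_c\}$ for odd $n$ and $\{\mathbf z_c,\mathbf z_cs_1\}$ for even $n$. This is \cite[Conjecture~10.2]{BDH}.
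\end{example}

\section{Cambrian Lattices in Type A}\label{sec:A}

\subsection{Permutations and noncrossing partitions}
Let $W$ be the symmetric group on $[N]$, where $N=n+1=h$. Put
\[\LL=\{1\}\cup\{2\leq x\leq n\mid s_{x-1}\text{ precedes }s_x\text{ in }c\},\qquad\RR=[N]\setminus\LL.\]
The cycle $c$ runs through $\LL$ in increasing order and then through $\RR$ in decreasing order. We identify positive roots with pairs $x<y$. Such a pair is an inversion of $w$ if $y$ is to the left of $x$ in one-line notation, and it is a cover root if $y$ is immediately to the left of $x$.

We use two results of Reading \cite{ReadingClusters,ReadingArcs}. First, $w$ is sortable if and only if, for each cover root $(x,y)$, every value strictly between $x$ and $y$ lies to the left of the pair when it is in $\LL$ and to the right when it is in $\RR$. Second, taking maximal descending runs is a bijection from $\Camb_c$ to the partitions of $[N]$ that are noncrossing in the cyclic order $c$. Write $B(x)$ for the run, or block, containing $x$.

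\begin{lemma}\label{lem:consecutive}
Let $w\in\Camb_c$. If $x<y$ are consecutive elements of $\LL$, then $(x,y)\in\inv(w)$ if and only if $\max B(x)\geq y$. If they are consecutive elements of $\RR$, then $(x,y)\in\inv(w)$ if and only if $\min B(y)\leq x$.
\end{lemma}

\begin{proof}
The statements are exchanged by conjugation by $\wo$, so we prove the first. Let $m=\max B(x)$. If $m\geq y$, then $y$ is in $B(x)$ or to its left. Suppose $m<y$ and $y$ is to the left of $x$. The entry just before $m$ is smaller than $m$, so there is a cover root $(x',y')$ to the left of $B(x)$ with $x'<m<y'$. If $x'<x$, then $x\in\LL$ is on the wrong side of this pair. If $x'>x$, then $x'\in\RR$ is on the wrong side of a cover root within $B(x)$.
\end{proof}

\subsection{The enumeration}
Fix an index $j$ with $\rk(s_j)=1$. Write $\LL\cap[j]=\{d_0<\cdots<d_i\}$, let $a=d_i$, and let $b$ be the least element of $\RR$ greater than $j$. With $C_m$ denoting the $m$-th Catalan number, define
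\[F=\sum\ \prod_{l=0}^{i}C_{g_l},\qquad g_l=|\RR\cap(e_{l-1},e_l]|.\]
The sum is over sequences $e_0<\cdots<e_i=b$ in $\RR$ with $e_l>d_{l+1}$ for $l<i$, and $e_{-1}=0$. If $j>1$, let $F^\circ$ be the same sum with the last factor replaced by $C_{g_i-1}$. If $j=1$, let $F^\circ=0$. Let $G$ and $G^\circ$ be the corresponding numbers for the Coxeter element $\wo c\wo$ and the index $N-j$.

\begin{theorem}\label{thm:count}
For every Coxeter element $c$ of $A_n$ with $n\geq2$,
\[|\Upsilon_c|=FG^\circ+F^\circ G-F^\circ G^\circ.\]
\end{theorem}

\begin{proof}
Put $k=N-j$, so that $\pi_{s_j}=(s_k,n)$. By Theorem~\ref{thm:longest}, $\Upsilon_c=\Upsilon^-\cup\Upsilon^+$, where $\Upsilon^\pm=\{w\mid z_{s_{k\pm1}}\leq\pop(w)\}$. Here $\Upsilon^-$ is taken to be empty if $j=n$, and $\Upsilon^+$ if $j=1$.

\medskip\noindent\textbf{Step 1: the test elements.}
Let $u=\zeta(\dn(s_k,n))$. Adding a cell to an order ideal of $\PP$ conjugates the current Coxeter element by an initial letter. So $u^{-1}cu$ is spelled by the lowest cells outside $\dn(s_k,n)$ in each column. It is therefore the cycle $(1,\ldots,k,N,N-1,\ldots,k+1)$. By Lemma~\ref{lem:support}, all pairs $x\leq j<y$ are inversions of $u$, so the values greater than $j$ fill its first $k$ positions. These two facts show that $u$ lists
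\[\LL_{>j}\text{ increasing},\quad\RR_{>j}\text{ decreasing},\quad\LL_{\leq j}\text{ decreasing},\quad\RR_{\leq j}\text{ increasing}.\]

Assume $j<n$, so that $j+1\in\LL$. Since $\rk(s_m)\leq1+|m-j|\leq n-|m-k|$, the ideal $\dn(s_k,n)$ meets every column. Removing its top cells in columns $s_k,\ldots,s_n$ leaves $\dn(s_{k-1},n-1)$. Hence $z_{s_{k-1}}=us_k\cdots s_n$ is obtained from $u$ by moving $b$ to the end. Its inversions are the pairs $x<y$ of three kinds:
\[\text{(i) }x\leq j<y\text{ and }y\neq b;\qquad\text{(ii) }y\in\LL_{\leq j};\qquad\text{(iii) }x\in\RR_{>j}.\]

\medskip\noindent\textbf{Step 2: the partitions.}
We claim that, for $j<n$, a sortable $w$ is in $\Upsilon^-$ exactly when the following hold.
\begin{enumerate}[(a)]
\item Each element of $\LL_{\leq j}$ is the minimum of its block, and $\max B(x)>y$ for consecutive elements $x<y$ of $\LL_{\leq j}$.
\item Each element of $\RR_{>j}$ is the maximum of its block, and $\min B(y)<x$ for consecutive elements $x<y$ of $\RR_{>j}$.
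\item The values $a$ and $b$ lie in one block $B$, and $B\subseteq[j]\cup\{b\}$.
\end{enumerate}

Let $w\in\Upsilon^-$. By (C3), the pairs (i)--(iii) are inversions of $w$ but not cover roots. Kinds (ii) and (iii), together with Lemma~\ref{lem:consecutive}, give (a) and (b). Applied to $(a,j+1)$, the lemma shows that $B(a)$ contains a cover root $(x,y)$ with $x\leq j<y$. Then $y=b$ by (i), and (c) follows from (b).

Conversely, assume (a)--(c). The chord from $a$ to $b$ separates the other values at most $j$ from the other values greater than $j$. So only $B$ can contain values on both sides of $j$, and no cover root is of kind (i), (ii), or (iii).

Put $d_{i+1}=j+1$. For $0\leq l\leq i$, the value $d_{l+1}$ lies between the extremes of $B(d_l)$ without belonging to it, so it is to the left of that run. Each value strictly between $d_l$ and $d_{l+1}$ is in $\RR$, so it is in that run or to its right. Thus all pairs (ii) are inversions, and every value at most $j$ is in $B$ or to its right. In the same way, (b) shows that all pairs (iii) are inversions, so every value greater than $b$ is to the left of $B$. The values strictly between $j$ and $b$ are in $\LL\setminus B$, so they too are to the left of $B$. Hence all pairs (i) are inversions, and the claim follows from (C3).

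By symmetry, for $j>1$ the set $\Upsilon^+$ is described by (a), (b), and the condition that $a$ and $b$ lie in a block contained in $\{a\}\cup\{j+1,\ldots,N\}$.

\medskip\noindent\textbf{Step 3: counting.}
A noncrossing partition with $a$ and $b$ in one block amounts to a pair of such partitions, one of $[j]\cup\{b\}$ and one of $\{a\}\cup\{j+1,\ldots,N\}$. Condition (a) concerns the first, and (b) the second.

In a partition of the first set satisfying (a), put $e_l=\max B(d_l)$. These values lie in $\RR$, satisfy $e_l>d_{l+1}$ for $l<i$, and increase to $e_i=b$ because the blocks do not cross. Given the $e_l$, one chooses an arbitrary noncrossing partition of each set $\RR\cap(e_{l-1},e_l]$ and adds $d_l$ to the block of $e_l$. This gives $F$ partitions. When $j>1$, exactly $F^\circ$ of them have $\{a,b\}$ as a block. The other side is symmetric. Therefore $|\Upsilon^-|=FG^\circ$, $|\Upsilon^+|=F^\circ G$, and $|\Upsilon^-\cap\Upsilon^+|=F^\circ G^\circ$.
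\end{proof}

\begin{example}
For $c=s_1\cdots s_n$, we have $F=1$, $F^\circ=0$, and $G^\circ=C_{n-1}$. This recovers Defant's count $C_{n-1}$ for the Tamari lattice \cite{DefantMeeting}. If $c$ has a unique initial letter, with $p\geq1$ vertices on one side of it and $q\geq1$ on the other, then
\[|\Upsilon_c|=C_{p+1}C_q+C_pC_{q+1}-C_pC_q.\]
For $c=s_1s_2s_4s_3$, the formula gives $3$, and Step 2 gives $\Upsilon_c=\{25341,\,35241,\,53241\}$.
\end{example}

\section{Future Directions}\label{sec:future}

\subsection{Wild algebras}
For a wild hereditary algebra with at least three simple modules, we have not described which torsion classes lie in the image of $\pop$ among those not generated by semibricks. Proposition~\ref{prop:wild} shows that a condition beyond (E) and (P) is needed.

\subsection{Iterates}
The image of $\pop^t$ on a Cambrian lattice is described for $t=1$ by \cite{BDH} and for $t\geq h-2$ by Theorem~\ref{thm:longest}. Ajran and Defant \cite{AjranDefant} described it for all $t$ in the Tamari case. We do not have a description for general $c$ and intermediate $t$. Proposition~\ref{prop:erosion} and Lemmas~\ref{lem:level} and~\ref{lem:chain} give a necessary condition: for $t\geq1$, every inversion $\beta$ of $\pop^t(w)$ satisfies $\lambda(\beta)\leq\rk(j)+h-2-t$ for all $j\in\supp\beta$.

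\end{document}
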